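\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\renewcommand{\k}{\kappa}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\de}{\partial}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\inr}{inr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Prescribed curvature minimizers via parallel sets]{Prescribed curvature minimizers in a Jordan domain with no necks: a proof by parallel sets}
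\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Leonardi and Saracco that describes the maximal and the minimal minimizer of $P(E)-\k|E|$ in a Jordan domain $\Om$ with no necks of radius $\k^{-1}$. The minimum and all the minimizers are obtained from one classical convexity property of the area of parallel sets, whose elementary proof is included. No regularity theory, cut locus or rolling ball argument is needed, and the hypothesis $|\de\Om|=0$ of the original theorem is removed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^2$ be a bounded open set and let $\k>0$. The prescribed curvature problem in $\Om$ asks for the minimizers of
\begin{equation}\label{eq:pmc}
\cF_\k[F]=P(F)-\k|F|
\end{equation}
over the measurable sets $F\subset\Om$. Here $|F|$ is the area and $P(F)$ is the distributional perimeter in $\R^2$; minimizers are identified when they differ by a null set. The behavior of the problem depends on the position of $\k$ with respect to the \emph{Cheeger constant}
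\[
h_\Om=\inf\left\{\,\frac{P(F)}{|F|}: F\subset\Om,\ |F|>0\,\right\}.
\]
By the direct method, $\cF_\k$ has a minimizer of positive area exactly when $\k\ge h_\Om$, see~\cite{Leo15,Mag12}. For $\k=h_\Om$ the minimum is zero and these minimizers are the \emph{Cheeger sets} of $\Om$. From now on, a minimizer always has positive area.

For many domains the minimizers are unions of balls of radius $r=\k^{-1}$. We write $B_r(x)$ for the open ball, $A\oplus B_r=\bigcup_{x\in A}B_r(x)$ for the outer parallel set of $A$, and
\[
\Om^r=\{\,x: B_r(x)\subset\Om\,\}
\]
for the inner parallel set of $\Om$, which is compact. If $\Om$ is convex~\cite{KL06,SZ97} or a strip~\cite{LP16}, its Cheeger set is $\Om^r\oplus B_r$ with $r=h_\Om^{-1}$, and the \emph{inner Cheeger formula} $|\Om^r|=\pi r^2$ holds. Leonardi, Neumayer and Saracco~\cite{LNS17} singled out the condition behind these results.

\begin{defin}\label{def:no_necks}
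The set $\Om$ has \emph{no necks of radius $r$} if $\Om^r$ is path-connected.
\end{defin}

They considered a Jordan domain, that is, the bounded component of the complement of a simple closed curve. Assuming $|\de\Om|=0$ and no necks of radius $r=h_\Om^{-1}$, they proved that $\Om^r\oplus B_r$ is the maximal Cheeger set. Leonardi and Saracco~\cite[Theorem~2.3]{LS20} extended this to every $\k\ge h_\Om$ and determined the minimal minimizer as well. In~\cite{LS22} they classified all minimizers by the same methods, also treating a constrained problem for $\k<h_\Om$.

To our knowledge this is the only route to the theorem so far, and it is a long one. The regularity of the free boundary gives the topology of a minimizer. A viscosity version of the Pestov--Ionin theorem, based on the structure of the cut locus, places a ball of radius $r$ inside it. This ball is rolled along paths that must first be made $\mathrm{C}^{1,1}$, and the opposite inclusion comes from a study of focal points. The minimal minimizer further requires reach estimates, Steiner's formulas and a second rolling argument.

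In this paper we replace these steps with two inequalities. If $C$ is compact, connected and nonempty, and $D$ is a Jordan domain with rectifiable boundary and $D^r\ne\emptyset$, then
\begin{equation}\label{eq:two}
\cF_\k[C\oplus B_r]\le\pi r-\k|C|,\qquad \cF_\k[D]\ge\pi r-\k|D^r|.
\end{equation}
Take $C=\Om^r$, and let $D$ be a component of a minimizer with its holes filled. Since $D^r\subset\Om^r$, the two bounds meet, and it only remains to understand equality in the second one.

Both inequalities are classical in substance. They follow from a concavity theorem of Sz.-Nagy~\cite[Satz~1]{SzN59} (see~\cite[Remark~4.11]{Gui26} for a recent account). The second is the integrated form of the bound on the length of inner parallel curves found in~\cite{Fia41,Har64,SzN59}. Area estimates for inner parallel sets have also been used by Wang~\cite[Sections~29--30]{Wan26} to bound the Cheeger constant of simple polygons. What we add is the reduction of the structure theorem to~\eqref{eq:two} and a short treatment of the equality case. The latter consists in applying Sz.-Nagy's theorem again, to suitable subsets of $D$.

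The paper is organized as follows. Section~\ref{sec:results} contains the statements. In Section~\ref{sec:parallel} we prove Sz.-Nagy's theorem in the form we need, the inequalities~\eqref{eq:two} and the equality case. Section~\ref{sec:diff} describes the one-dimensional part of $\Om^r$; it serves only to write the minimal minimizer in the form given in~\cite{LS20}. The main theorem is proved in Section~\ref{sec:main}.

\section{Statement of the main results}\label{sec:results}

We use the same symbol for a curve and its image. The minimal minimizer is described through two families of curves, the ``tendrils'' $\G^1_r$ and the ``handles'' $\G^2_r$ of~\cite{LS20}. They are defined by the next proposition, whose points~(i) and~(ii) are~\cite[Proposition~2.1(b)]{LS20}.

\begin{prop}\label{prop:diff}
Let $\Om$ be a Jordan domain with no necks of radius $r$, and suppose that $W=\overline{\interior(\Om^r)}$ is not empty. There are two possibly empty families $\G^1_r$, $\G^2_r$ of embedded $\mathrm{C}^{1,1}$ curves $\g\colon[0,1]\to\Om^r$, with curvature at most $r^{-1}$, such that:
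\begin{itemize}
\item[(i)] the connected components of $\Om^r\setminus W$ are the sets $\g((0,1])$ with $\g\in\G^1_r$ and the sets $\g((0,1))$ with $\g\in\G^2_r$, and the omitted endpoints lie in $W$;
\item[(ii)] $\G^1_r$ is finite;
\item[(iii)] the set $C_0=W\cup\bigcup_{\g\in\G^2_r}\g$ is compact and connected, and it is contained in every connected set $C$ with $W\subset C\subset\Om^r$.
\end{itemize}
\end{prop}

\begin{defin}
A minimizer of $\cF_\k$ is \emph{maximal} if it contains every minimizer, and \emph{minimal} if it contains no other minimizer.
\end{defin}

\begin{thm}\label{thm:main}
Let $\Om$ be a Jordan domain, let $\k\ge h_\Om$, and suppose that $\Om$ has no necks of radius $r=\k^{-1}$. Then $\interior(\Om^r)\neq\emptyset$,
\begin{equation}\label{eq:min}
\min\cF_\k=\pi r-\k|\Om^r|,
\end{equation}
and the minimizers are exactly the sets $C\oplus B_r$, where $C$ is compact and connected and $\interior(\Om^r)\subset C\subset\Om^r$. In particular,
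\[
E^M_\k=\Om^r\oplus B_r,\qquad
E^m_\k=\Bigg(\overline{\interior(\Om^r)}\cup\bigcup_{\g\in\G^2_r}\g\Bigg)\oplus B_r
\]
are the unique maximal and the unique minimal minimizer. If $\G^1_r$ is empty, the minimizer is unique.
\end{thm}

This contains~\cite[Theorem~2.3]{LS20}, and for $\k=h_\Om$ identity~\eqref{eq:min} is the inner Cheeger formula. We do not assume $|\de\Om|=0$; whether this hypothesis is needed was left open in~\cite{LNS17,LS20}.

No result of~\cite{LNS17,LS20,LS22} is used. From plane topology we take the Jordan curve theorem, the theorem of turning tangents, and the fact that a crosscut divides a Jordan domain into exactly two components~\cite[Chapter~V]{New51}. Beyond textbook material, we only need the following part of the decomposition of an arbitrary planar set of finite perimeter, due to Ambrosio, Caselles, Masnou and Morel.

\begin{thm}[{\cite[Theorem~7 and Corollary~1]{ACMM01}}]\label{thm:ACMM}
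A Jordan domain $D$ with rectifiable boundary has $P(D)=\cH^1(\de D)$. If $E\subset\R^2$ is a bounded set of finite perimeter, there are at most countably many Jordan domains $D_i$ with rectifiable boundary, any two of which are disjoint or nested, such that
\[
\Big|E\setminus\bigcup_iD_i\Big|=0,\qquad\sum_i\cH^1(\de D_i)\le P(E),
\]
and each $\de D_i$ lies in the essential boundary of $E$ up to an $\cH^1$-null set.
\end{thm}

\section{Properties of parallel sets}\label{sec:parallel}

Throughout this section $r>0$ is arbitrary and $\k=r^{-1}$. For a nonempty bounded open set $G$ we let $d_G=\dist(\cdot\,;\R^2\setminus G)$ and $\inr(G)=\max d_G$, so that $G^t=\{d_G\ge t\}$ for $t>0$. We record two standard facts about such a set. The first is
\begin{equation}\label{eq:level}
|\{d_G=t\}|=0\qquad\text{for all }t>0,
\end{equation}
which holds because $|\nabla d_G|=1$ a.e.\ in $G$, while $\nabla d_G=0$ a.e.\ on each level set. The second is
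\begin{equation}\label{eq:mink}
P(G)\le\liminf_{t\to0^+}\frac{|(G\oplus B_t)\setminus G|}{t},
\end{equation}
which is the lower semicontinuity of the total variation along the functions $(1-\dist(\cdot\,;G)/t)_+$.

For $C$ compact and $G$ as above we set, for $t>0$,
\[
\psi_C(t)=|C\oplus B_t|-\pi t^2,\qquad\varphi_G(t)=|G^t|-\pi t^2.
\]
These functions extend continuously to $t=0$, with $\psi_C(0)=|C|$ and $\varphi_G(0)=|G|$. The next lemma is due to Sz.-Nagy~\cite{SzN59}. We prove it by the classical device of approximating with finitely many balls.

\begin{lem}\label{lem:nagy}
The following statements hold.
\begin{itemize}
\item[(a)] If $C$ is nonempty, compact and connected, then $\psi_C$ is concave on $[0,+\infty)$.
\item[(b)] If $G$ is nonempty, bounded and open, and $\R^2\setminus G$ is connected, then $\varphi_G$ is convex on $[0,\inr(G)]$.
\end{itemize}
\end{lem}

\begin{proof}
In case~(a) let $K=C$, $\sigma=1$, and let $R>0$ be arbitrary. In case~(b) let $K=\R^2\setminus G$, $\sigma=-1$ and $R=\inr(G)$. We must show that $|(K\oplus B_t)\setminus K|-\sigma\pi t^2$ is concave on $(0,R]$.

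Fix $\e\in(0,R)$ and a finite set $X\subset\de K$ with $\de K\subset X\oplus B_\e$. For $t\in(\e,R]$ the set $V_t=K\cup(X\oplus B_t)$ is open and connected, and
\[
K\oplus B_{t-\e}\subset V_t\subset K\oplus B_t\ne\R^2.
\]
Hence $|V_t\setminus K|\to|(K\oplus B_t)\setminus K|$ as $\e\to0$, and it suffices to prove that $|V_t\setminus K|-\sigma\pi t^2$ is concave on $(\e,R]$.

For $x\in X$ let $Z_x=\{p\notin K:|p-x|=\dist(p;X)\}$. These sets cover $\R^2\setminus K$ and overlap only along finitely many lines. Within $Z_x$, the sets $V_t$ and $\de V_t$ coincide with $B_t(x)$ and $\de B_t(x)$. Moreover, $\de Z_x$ lies in the union of those lines and $B_\e(x)$, so it meets $\de B_t(x)$ in a finite set. Using polar coordinates about each $x$, we see that $\ell(t)=\cH^1(\de V_t)$ is continuous and is the derivative of $|V_t\setminus K|$. Call $t$ \emph{exceptional} if two of the circles $\de B_t(x)$, $x\in X$, are tangent or three have a common point. There are finitely many such values. It is therefore enough to show that $\ell'\le2\pi\sigma$ on each open interval $J\subset(\e,R)$ that contains none of them.

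For $t\in J$, the boundary $\de V_t$ is a nonempty finite union of disjoint Jordan curves made of circular arcs. Orient them with $V_t$ on the left. Being connected, $V_t$ lies either inside or outside each curve, and the tangent of that curve turns by $2\pi$ or $-2\pi$ accordingly. At most one curve encloses $V_t$, since two such curves would each lie inside the other. In case~(b) none does, because $V_t$ is unbounded. So the total turning is $2\pi n$, with $n$ an integer and $n\le\sigma$.

Along the arcs the tangent turns by $\ell(t)/t$ in total. At a corner between the circles centered at $x$ and $x'$ it turns by $-2\arcsin(a/t)$, where $a=|x-x'|/2$. Summing over the corners,
\begin{equation}\label{eq:turning}
\ell(t)=2\pi nt+\sum_j2t\arcsin\frac{a_j}{t}.
\end{equation}
An intersection point of two circles moves continuously with $t\in J$, and it can become or cease to be a corner only by meeting a third circle (recall that $\de K\subset X\oplus B_\e$). Hence the list of the $a_j$ is constant on $J$, and by continuity so is $n$. As $u\mapsto\arcsin(u)/u$ is increasing, each term of the sum in~\eqref{eq:turning} decreases with $t$. Thus $\ell'\le2\pi n\le2\pi\sigma$ on $J$.
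\end{proof}

\begin{cor}\label{cor:upper}
If $C$ is nonempty, compact and connected, then
\[
\cF_\k[C\oplus B_r]\le\pi r-\k|C|.
\]
\end{cor}

\begin{proof}
By concavity, the right derivative of $\psi_C$ at $r$ is at most $(\psi_C(r)-\psi_C(0))/r$. Since $(C\oplus B_r)\oplus B_t=C\oplus B_{r+t}$, inequality~\eqref{eq:mink} gives
\[
P(C\oplus B_r)\le\frac{\psi_C(r)-\psi_C(0)}{r}+2\pi r=\k|C\oplus B_r|-\k|C|+\pi r.\qedhere
\]
\end{proof}

The following rigidity lemma is the key step of the paper.

\begin{lem}\label{lem:rigidity}
Let $G$ be as in Lemma~\ref{lem:nagy}(b), and let $r\le\inr(G)$. If $\varphi_G$ is affine on $[0,r]$, then $G^r$ is connected and $G=G^r\oplus B_r$.
\end{lem}

\begin{proof}
For $0<s<r$ let $U_s=\{d_G>s\}$. Its complement is connected, because $d_G$ decreases along the segment from a point of $G$ to a nearest point of $\R^2\setminus G$. For $t>0$ we have $(U_s)^t=G^{s+t}$, hence $\varphi_{U_s}(t)=\varphi_G(s+t)+\pi s^2+2\pi st$. By continuity at $0$,
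\begin{equation}\label{eq:affine}
\varphi_{U_s}\text{ is affine on }[0,r-s].
\end{equation}
Note also that, by compactness, any open set containing $G^r$ contains $G^\rho$ for all $\rho<r$ close enough to $r$.

\emph{\underline{Step (i).} $G^r$ is connected.} Otherwise $G^r$ is covered by two disjoint open sets $O_1,O_2$, both of which meet it. Choose $s<r$ with $U_s\subset O_1\cup O_2$ and put $H_i=U_s\cap O_i$. A ball contained in $U_s$ lies in $H_1$ or in $H_2$. Hence $(U_s)^t$ is the disjoint union of $H_1^t$ and $H_2^t$, and $\inr(H_i)\ge r-s$. Every point of $H_2$ is joined to $\R^2\setminus U_s$ by a segment that avoids $H_1$, so $H_1$ has connected complement, and the same holds for $H_2$. Now
\[
\varphi_{H_1}(t)+\varphi_{H_2}(t)=\varphi_{U_s}(t)-\pi t^2\qquad\text{on }[0,r-s].
\]
The left-hand side is convex by Lemma~\ref{lem:nagy}(b), and the right-hand side is strictly concave by~\eqref{eq:affine}. This is a contradiction.

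\emph{\underline{Step (ii).} $G=G^r\oplus B_r$.} Otherwise there is $p\in G$ with $\dist(p;G^r)\ge r$. Write $d_G(p)=3\delta$, so that $0<3\delta<r$, and set
\[
s=2\delta,\qquad H=U_s\setminus\overline{B_\delta(p)}.
\]
The ball $B_\delta(p)$ is contained in $U_s$ and its closure touches $\R^2\setminus U_s$. Hence $|H|<|U_s|$ and $H$ has connected complement. For $t>0$,
\[
H^t=G^{s+t}\setminus B_{t+\delta}(p).
\]
If $t\le r-s$, the ball removed here lies in $\overline{B_{r-\delta}(p)}$, which is disjoint from $G^r$. Therefore $H^t=G^{s+t}=(U_s)^t$ for all $t$ in some interval $[t_0,r-s]$ with $t_0<r-s$. In particular $\inr(H)\ge r-s$. By Lemma~\ref{lem:nagy}(b), $\varphi_H$ is convex on $[0,r-s]$. It agrees with the affine function $\varphi_{U_s}$ on $[t_0,r-s]$, so $\varphi_H\ge\varphi_{U_s}$ on all of $[0,r-s]$. At $t=0$ this reads $|H|\ge|U_s|$, a contradiction.
\end{proof}

\subsection{The case of a Jordan domain with rectifiable boundary}

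We can now prove the second inequality in~\eqref{eq:two}, together with its equality case.

\begin{prop}\label{prop:lower}
Let $D$ be a Jordan domain with rectifiable boundary. If $D^r=\emptyset$, then $\cF_\k[D]>0$. If $D^r\ne\emptyset$, then
\begin{equation}\label{eq:lower}
\cF_\k[D]\ge\pi r-\k|D^r|,
\end{equation}
and equality implies that $D^r$ is connected and $D=D^r\oplus B_r$.
\end{prop}

\begin{proof}
Let $L=\cH^1(\de D)=P(D)$. Slicing parallel to $y-x$ shows that $|B_t(y)\setminus B_t(x)|\le2t|x-y|$. Hence finitely many balls of radius $t$ centered on $\de D$, taken in their order along the curve, cover an area of at most $2Lt+\pi t^2$. By exhaustion,
\[
|D\setminus D^t|+|(D\oplus B_t)\setminus D|=|\de D\oplus B_t|\le2Lt+\pi t^2.
\]
Together with~\eqref{eq:mink} this yields $\limsup_{t\to0^+}|D\setminus D^t|/t\le L$. So the right derivative of $\varphi_D$ at $0$ is at least $-L$, and Lemma~\ref{lem:nagy}(b) gives
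\begin{equation}\label{eq:tangent}
\varphi_D(t)\ge|D|-Lt\qquad\text{for }0\le t\le\inr(D).
\end{equation}

If $D^r=\emptyset$, take $t=\inr(D)<r$. Then $|D^t|=0$ by~\eqref{eq:level}, so $|D|\le Lt-\pi t^2<Lr$, that is, $\cF_\k[D]>0$. If $D^r\ne\emptyset$, the choice $t=r$ gives~\eqref{eq:lower}. In case of equality, \eqref{eq:tangent} is an equality at $t=0$ and at $t=r$, hence on all of $[0,r]$ by convexity, and Lemma~\ref{lem:rigidity} applies.
\end{proof}

\section{The set difference \texorpdfstring{$\Om^r\setminus\overline{\interior(\Om^r)}$}{}}\label{sec:diff}

As in~\cite[Section~4]{LS20}, the starting point is that every point of this set has two antipodal nearest points on $\de\Om$.

\begin{proof}[Proof of Proposition~\ref{prop:diff}]
Let $T=\Om^r\setminus W$, a relatively open subset of $\Om^r$.

\emph{\underline{Step (i).} Antipodal points.} Let $x\in T$. Since $\{d_\Om>r\}\subset W$, the function $d_\Om$ has a local maximum at $x$, of value $r$. It follows that $x$ lies in the convex hull of $\Pi_x=\de\Om\cap\de B_r(x)$: if a line separated $x$ strictly from $\Pi_x$, moving $x$ slightly away from that line would increase $d_\Om$.

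As $\Om^r$ is connected and $W\neq\emptyset$, there are points $x_k\in\Om^r\setminus\{x\}$ with $x_k\to x$, and we may assume that $(x_k-x)/|x_k-x|\to\tau$. For $y\in\Pi_x$ we have $|x_k-y|\ge|x-y|$, whence $\tau\cdot(y-x)\le0$. So a convex combination of points of $\Pi_x$ that equals $x$ can only involve points with $\tau\cdot(y-x)=0$. Thus both points $x\pm r\nu_x$ belong to $\de\Om$, where $\nu_x$ is a unit vector orthogonal to $\tau$.

Let $\lambda_x$ be the line through $x$ orthogonal to $\nu_x$. Every $z\in\Om^r$ is at distance at least $r$ from $x\pm r\nu_x$, which means that $|(z-x)\cdot\nu_x|\le|z-x|^2/(2r)$. For $0<|z-x|\le2r$ this is the first of the following bounds on angles between lines:
\begin{equation}\label{eq:angles}
\angle(z-x,\lambda_x)\le\arcsin\frac{|z-x|}{2r},\qquad
\angle(\lambda_z,\lambda_x)\le2\arcsin\frac{|z-x|}{2r}.
\end{equation}
The second holds when also $z\in T$, by using the first at both $x$ and $z$.

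\emph{\underline{Step (ii).} The curves.} Take coordinates with origin $x\in T$ and horizontal axis $\lambda_x$. By~\eqref{eq:angles}, any chord of $T\cap B_{r/4}(x)$ makes with this axis an angle of at most $\arcsin\frac14+2\arcsin\frac18<\frac\pi4$. So $T\cap B_{r/4}(x)$ is a graph over a subset of the axis, with Lipschitz constant less than $1$. Finitely many such balls cover $T$, hence $\cH^1(T)<\infty$.

Choose a square $Q=[-\delta,\delta]^2\subset B_{r/4}(x)\setminus W$. Then $\Om^r\cap Q$ is a graph over a compact set $I\ni0$, and it avoids the horizontal sides of $Q$. Each of its points is joined to $W$ by a path in $\Om^r$, which first meets $\de Q$ on a vertical side. Hence every component of $I$ contains $-\delta$ or $\delta$, and so some neighborhood of $x$ in $\Om^r$ is an arc. Thus $T$ is a one-dimensional manifold, possibly with boundary. By~\eqref{eq:angles}, its tangent line at $z$ is $\lambda_z$, and it is of class $\mathrm{C}^{1,1}$ with curvature at most $r^{-1}$.

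The components of $T$ are open in the connected set $\Om^r\neq T$, so none is compact. Each is therefore homeomorphic to $(0,1]$ or to $(0,1)$. Having finite length, it has a constant speed parametrization, which extends to $[0,1]$. The added endpoints lie in $W$, because components are closed in $T$. This defines $\G^1_r$ and $\G^2_r$ and gives point~(i). That $\g(0)\ne\g(1)$ for $\g\in\G^2_r$ is shown in the next step.

\emph{\underline{Step (iii).} Crosscuts.} For $x\in T$, the open segment $S_x$ with endpoints $x\pm r\nu_x$ is a crosscut of $\Om$ that meets $\Om^r$ only at $x$. Since $\Om$ is connected, both components of $\Om\setminus S_x$ meet $B_r(x)$, so each contains one half of $B_r(x)\setminus S_x$.

Let $\g\in\G^2_r$ and $x\in\g((0,1))$. The curve $\g$ meets $S_x$ only at $x$, where it crosses it orthogonally. Thus the points $\g(0),\g(1)\in W$ lie in different components of $\Om\setminus S_x$. In particular they are distinct, and every connected set $C$ with $W\subset C\subset\Om^r$ contains $x$. This shows that $C_0\subset C$.

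The set $C_0$ is obtained from $\Om^r$ by removing the relatively open sets $\g((0,1])$, $\g\in\G^1_r$, so it is compact. Any two of its points are joined by an injective path in $\Om^r$. Such a path cannot visit a removed set, since it would have to pass twice through its only relative boundary point $\g(0)$. Hence $C_0$ is connected, and point~(iii) is proved.

Finally, let $z=\g(1)$ with $\g\in\G^1_r$. Near $z$, the set $\Om^r$ misses one of the components of $\Om\setminus S_z$. The part of $\Om^r$ in that component is then open and closed in $\Om^r$, hence empty. So $z$ cannot lie between two other points of one of the graphs $T\cap B_{r/4}(x)$, as these would be in opposite halves of $B_r(z)\setminus S_z$. Each graph thus contains at most two such endpoints, and point~(ii) follows.
\end{proof}

\section{Structure of minimizers}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
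Let $E$ be any minimizer. One exists because $\k\ge h_\Om$, and it satisfies $|E|>0$ and $\cF_\k[E]\le\cF_\k[\emptyset]=0$. Set $m=\pi r-\k|\Om^r|$.

\emph{\underline{Step (i).} Filling the holes.} Let $D_i$ be the Jordan domains given by Theorem~\ref{thm:ACMM}. Their diameters are summable, so each is contained in one that is maximal for inclusion. We keep only the maximal ones. These are pairwise disjoint and still cover $E$ up to a null set, whence
\begin{equation}\label{eq:fill}
\cF_\k[E]\ge\sum_i\cF_\k[D_i]+\k\Big|\bigcup_iD_i\setminus E\Big|.
\end{equation}
We claim that $D_i\subset\Om$. The essential boundary of $E$ lies in $\overline\Om$ and contains a dense subset of $\de D_i$, so $\de D_i\subset\overline\Om$. The connected unbounded set $\R^2\setminus\overline\Om$ therefore misses $\de D_i$, and so it misses $D_i$. As $D_i$ is open, it is also disjoint from the closure of that set, which is $\R^2\setminus\Om$ by the Jordan curve theorem.

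\emph{\underline{Step (ii).} Every minimizer has the stated form.} Let $N$ be the number of indices $i$ with $D_i^r\ne\emptyset$, which is finite because $\Om$ is bounded. Since $\cF_\k[E]\le0$, Proposition~\ref{prop:lower} and~\eqref{eq:fill} force $N\ge1$. Thus $\Om^r$ is nonempty, and it is connected by the no-neck assumption. We apply Corollary~\ref{cor:upper} to the competitor $\Om^r\oplus B_r\subset\Om$, and Proposition~\ref{prop:lower} to each $D_i$. As the sets $D_i^r$ are disjoint subsets of $\Om^r$, we obtain
\[
m\ge\cF_\k[\Om^r\oplus B_r]\ge\cF_\k[E]\ge\sum_i\cF_\k[D_i]\ge N\pi r-\k\sum_i|D_i^r|\ge m.
\]
All these inequalities are equalities, which proves~\eqref{eq:min}. Equality in the last one gives $N=1$ and $\sum_i|D_i^r|=|\Om^r|$. Equality in the one before excludes any $D_i$ with $D_i^r=\emptyset$. So the family consists of a single domain $D$, for which~\eqref{eq:lower} is an equality, and $E=D$ up to a null set by~\eqref{eq:fill}.

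By Proposition~\ref{prop:lower}, the compact set $C=D^r\subset\Om^r$ is connected and $D=C\oplus B_r$. Since $|C|=|\Om^r|$, the open set $\interior(\Om^r)\setminus C$ is null, hence empty.

\emph{\underline{Step (iii).} Conclusion.} By~\eqref{eq:level} and $m\le0$ we have $|\interior(\Om^r)|=|\Om^r|\ge\pi r^2$, so $\interior(\Om^r)\ne\emptyset$. Let $C$ be any compact connected set with $\interior(\Om^r)\subset C\subset\Om^r$. Then $|C|=|\Om^r|$, and Corollary~\ref{cor:upper} gives $\cF_\k[C\oplus B_r]\le m$. Hence $C\oplus B_r$ is a minimizer.

The largest such set $C$ is $\Om^r$, and the smallest is $C_0$ by Proposition~\ref{prop:diff}(iii). Therefore $C_0\oplus B_r$ and $\Om^r\oplus B_r$ are minimizers, and every minimizer contains the former and is contained in the latter. If $\G^1_r$ is empty, then $C_0=\Om^r$ and the two coincide.
\end{proof}

\begin{rem}
The perimeter estimates above are applied only to the domains $D_i$ and to outer parallel sets of compact sets, never to $\Om$ itself. The inclusion $D_i\subset\Om$ is purely topological. This is why the measure of $\de\Om$ plays no role.
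\end{rem}

\end{document}
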